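\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A Short Proof of the Persistence of Cnoidal Waves\\
on Fermi--Pasta--Ulam Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friesecke and Mikikits-Leitner showed that the KdV cnoidal waves persist as exact periodic travelling waves of the chain
\[
\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}).
\]
We give a short, self-contained proof of their theorem, covering existence, local uniqueness, the $O(\eps^2)$ error bound and $C^1$ dependence on the speed, for $V\in C^4$. It rests on two identities. (1) The lattice profile equation is exactly a KdV-type profile equation with a multiplier $\omega(-i\eps\partial)$ in front of the force, for one fixed function $\omega$. The passage to the continuum then follows from the boundedness of $\omega''$. (2) A differential identity, checked in two lines, shows that the cnoidal wave is nondegenerate. It replaces the spectral theory of the Lam\'e equation. We also show that uniqueness requires fixing a constant of integration, which the original proof does implicitly.
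\end{abstract}

\section{Introduction}

In the Fermi--Pasta--Ulam (FPU) chain, unit masses with displacements $q_n(t)$, $n\in\Z$, interact with their neighbours through an anharmonic potential $V$:
\begin{equation}\label{fpu}
\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}).
\end{equation}
Since the work of Zabusky and Kruskal \cite{ZK}, its long waves of small amplitude have been described by the Korteweg--de Vries (KdV) equation. Friesecke and Pego \cite{FP} proved that the KdV soliton continues to an exact lattice wave. Friesecke and Mikikits-Leitner \cite{FM} obtained the periodic counterpart: for each cnoidal profile $\Phi_1$ in \eqref{cnoidal} below, there are solutions with
\[
q_{n+1}-q_n=\eps^2\Phi_1(\eps(n-ct))+O(\eps^4),\qquad c^2=V''(0)\Big(1+\frac{\eps^2}{12}\Big).
\]
Periodic FPU waves can also be found by variational methods, see e.g.\ \cite{He}, or by centre manifold reduction \cite{Io}. A direct comparison with KdV has to resolve two difficulties. We recall how this has been done so far.

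\medskip
{\bf 1. The continuum limit.} In \cite{FP,FM} one inverts the linear part of the profile equation at the supersonic speed $c$. The resulting symbol depends on both $\eps$ and the wave number, and must be shown to converge uniformly at the rate $\eps^2$. In \cite{FP} this is done by locating its complex poles, and \cite{FM} quotes the result. Herrmann and Mikikits-Leitner \cite{HM} avoid the poles, for solitary waves, by means of a frequency cut-off. The shortest version of the scheme known to us is that of Stefanov and Wright \cite{SW}, written for Whitham-type equations. They prove the uniform estimate by separate bounds at low and high frequencies, and then apply the classical implicit function theorem.

\medskip
{\bf 2. Nondegeneracy.} The KdV profile equation, linearized at $\Phi_1$, must have no nonzero even periodic solution. For the soliton the analogous fact is immediate, because the Wronskian of two decaying solutions vanishes at infinity. An equation with periodic coefficients, however, can have two independent periodic solutions. In \cite[Appendix~A]{FM} this is excluded by Floquet theory and the known band edges of the Lam\'e operator, and \cite{SW} refers to \cite{FM} for the invertibility of the linearization. Other known routes go through the derivative of the period with respect to the energy \cite{CS,Jo}, or combine a Morse index bound with oscillation theory \cite{HJ}.

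\medskip
In this paper each difficulty is settled by an identity.
\begin{itemize}
\item We divide by the \emph{sonic} dispersion relation and count the excess speed as part of the force. The lattice equation becomes
\[
\Phi''+\omega(-i\eps\partial)f(\eps^2,\Phi)=\text{const},
\]
where $\omega$ is a smooth even function of one variable with $\omega(0)=1$. No two-parameter resolvent appears. Both the rate $\eps^2$ and differentiability in $\eps$ follow from $\sup|\omega''|<\infty$ (Section~\ref{sec:exact}).
\item For any solution of $u'''+uu'=0$ we write $u'^2u''$ explicitly as an element of the range of $\partial^2+u$. Integration by parts then makes the Wronskian vanish, as decay does for the soliton (Section~\ref{sec:kdv}).
\end{itemize}
Beyond calculus and Fourier series, only the Fredholm alternative and the classical implicit function theorem are needed. Each is used once (Section~\ref{sec:proof}).

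The overall plan of rescaling and perturbing from KdV among even functions is that of \cite{FP,FM}. Rearranging the lattice symbol before expanding it is in the spirit of formal quasi-continuum approximations such as \cite{Ro}. The nondegeneracy statement itself is known, and Remark~\ref{rem:credit} names the relatives of our proof of it.

\section{Main result}\label{sec:result}

As in \cite{FM}, the potential satisfies
\begin{equation}\label{hyp}
V\in C^4,\qquad V(0)=V'(0)=0,\qquad V''(0)>0,\qquad V'''(0)>0.
\end{equation}
Put $c_s=\sqrt{V''(0)}$ and $b=V'''(0)/V''(0)$. The profile of a travelling wave $q_{n+1}-q_n=r(n-ct)$ of \eqref{fpu} obeys
\begin{equation}\label{tw}
c^2r''(x)=V'(r(x+1))-2V'(r(x))+V'(r(x-1)).
\end{equation}
Continuous distributional solutions of \eqref{tw} are automatically $C^2$. Throughout we use the scaling
\begin{equation}\label{scaling}
r(x)=\eps^2\Phi(\eps x),\qquad c^2=c_s^2\Big(1+\frac{\eps^2}{12}\Big).
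\end{equation}

Fix an elliptic modulus $k\in(0,1)$, let $K(k)$ be the complete elliptic integral of the first kind, and put $\kappa=\sqrt{1-k^2+k^4}$. Define $L>0$ and $D=K(k)/L$ by $4D^2\kappa=1$; this is the condition $c_{KdV}=1$ of \cite{FM}. The cnoidal wave of speed one is
\begin{equation}\label{cnoidal}
\Phi_1(\xi)=\frac{D^2}{b}\Big(\frac{1-2k^2+\kappa}{3}+k^2\cn^2(D\xi;k^2)\Big).
\end{equation}
It is smooth, even, nonconstant and $2L$-periodic, and it solves (see Section~\ref{sec:kdv})
\begin{equation}\label{kdv}
\Phi''-\Phi+6b\Phi^2=0.
\end{equation}

We expand $2L$-periodic distributions as $\phi=\sum_s\hat\phi(s)e^{is\xi}$, with $s\in\frac{\pi}{L}\Z$, and use the Sobolev spaces $H^j_{2L}$ with norms
\[
\|\phi\|_{H^j_{2L}}^2=2L\sum_s(1+s^2)^j|\hat\phi(s)|^2.
\]
Let $E^j$ be the subspace of real even elements, and let
\[
U_{\eps,\delta}=\big\{\,r=\eps^2\Phi(\eps\,\cdot)\ :\ \Phi\in E^1,\ \|\Phi-\Phi_1\|_{H^1_{2L}}<\delta\,\big\}.
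\]
The mean of a periodic function is written $\mean{\cdot}$. Both sides of \eqref{tw} have mean zero for every periodic $r$, so the equation leaves a constant of integration free. We measure it by
\begin{equation}\label{const}
A(r)=\frac{12}{c^2\eps^4}\,\mean{V'(r)-c^2r}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp} and fix $k\in(0,1)$. For every sufficiently small $\delta>0$ there is $\eps_0>0$ such that the following hold for $0<\eps<\eps_0$, with $c>0$ given by \eqref{scaling}.
\begin{itemize}
\item[(a)] (existence and local uniqueness) Equation \eqref{tw} has exactly one solution $r_c\in U_{\eps,\delta}$ with $A(r_c)=0$.
\item[(b)] (asymptotic shape) With a constant $C$ that does not depend on $\eps$,
\[
\big\|\eps^{-2}r_c(\cdot/\eps)-\Phi_1\big\|_{H^1_{2L}}\le C\eps^2.
\]
\item[(c)] (smoothness) On the interval $c_s<c<c_s\sqrt{1+\eps_0^2/12}$, the map $c\mapsto\eps^{-2}r_c(\cdot/\eps)$ is $C^1$ into $H^1_{2L}$. The map $c\mapsto r_c$ is $C^1$ into $H^1(J)$ for every bounded interval $J$.
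\item[(d)] (all nearby waves) Two solutions of \eqref{tw} in $U_{\eps,\delta}$ with the same value of $A$ coincide, and every value in $(-\eps_0,\eps_0)$ occurs.
\end{itemize}
\end{theorem}

\begin{remark}
Parts (a)--(c) are Theorem~2.1 of \cite{FM}, with two necessary corrections to its wording.

First, the condition $A(r)=0$ is not displayed in that theorem, but its proof imposes it. The proof solves a fixed point equation $r=PN(r)$, with $N(r)=V'(r)-c_s^2r$, whose zeroth Fourier mode reads $(c^2-c_s^2)\mean r=\mean{N(r)}$. That equation is therefore equivalent to \eqref{tw} together with $A(r)=0$. Part (d) shows that uniqueness is false if the condition is dropped.

Second, \cite{FM} states (c) for $c\mapsto r_c$ as a map from $(c_s,\infty)$ into $H^1_{2L}$. But $r_c$ has period $2L/\eps$, so it must be rescaled or restricted to an interval; we prove both versions. Also, $r_c$ is defined only for the speeds in (a), and for large $c$ there need be no nonconstant periodic wave. Indeed, if $|V''|\le B$, then \eqref{tw} and Parseval's identity give $c^2\|r'\|_{L^2}\le\|V''(r)r'\|_{L^2}\le B\|r'\|_{L^2}$ over a period.
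\end{remark}

\section{An exact KdV form of the lattice equation}\label{sec:exact}

We first rescale the force. For $\mu>-12$ and $z\in\R$ let
\begin{equation}\label{f}
f(\mu,z)=\frac1{1+\mu/12}\Big(-z+\frac{12}{c_s^2}\int_0^z(z-t)\,V'''(\mu t)\,dt\Big).
\end{equation}
By Taylor's formula, with $c$ as in \eqref{scaling},
\begin{equation}\label{taylor}
V'(\eps^2z)=c^2\eps^2\Big(z+\frac{\eps^2}{12}f(\eps^2,z)\Big),\qquad f(0,z)=-z+6bz^2.
\end{equation}
Write $F(\mu,\Phi)=f(\mu,\Phi(\cdot))$. Then
\begin{equation}\label{FC1}
F:(-12,\infty)\times E^1\to E^1\quad\text{is of class }C^1.
\end{equation}
To see this, note that $f$ and $f_z$ are $C^1$ functions of $(\mu,z)$, because $V'''\in C^1$. Composition with a $C^1$ function is $C^1$ in the supremum norm, and $E^1$ embeds in the continuous functions. Hence both $f(\mu,\Phi)$ and its $\xi$-derivative $f_z(\mu,\Phi)\Phi'$ are $C^1$ functions of $(\mu,\Phi)$ with values in $L^2(0,2L)$, which is \eqref{FC1}.

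Next we encode the dispersion of the lattice in the function
\begin{equation}\label{omega}
\omega(y)=\frac{\sin^2(y/2)}{3\,(1-\sigma(y))},\qquad\text{where}\quad\sigma(y)=\frac{4\sin^2(y/2)}{y^2}.
\end{equation}
The denominator of $\omega$ is positive for $y\ne0$. Numerator and denominator are analytic, and both equal $y^2/4+O(y^4)$. So $\omega$ is smooth and even on $\R$, with $\omega(0)=1$. For $|y|\ge4$ we have $\sigma\le1/4$, and $\sigma'$, $\sigma''$ are bounded. By the quotient rule, $\omega$, $\omega'$ and $\omega''$ are bounded on $\R$.

For $\eps\in\R$ let $\Omega_\eps$ be the Fourier multiplier with symbol $\omega(\eps s)$, so that $\Omega_0=I$. Define
\begin{equation}\label{G}
G:\R\times E^1\to E^{-1},\qquad G(\eps,\Phi)=\Phi''+\Omega_\eps F(\eps^2,\Phi).
\end{equation}
The equation $G(0,\Phi)=0$ is the KdV profile equation \eqref{kdv}.

\begin{lemma}[Reformulation]\label{lem:exact}
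Let $\eps>0$ and $\Phi\in E^1$, and define $r,c$ by \eqref{scaling}. Then $r$ solves \eqref{tw} if and only if $G(\eps,\Phi)$ is constant. The constant is $\mean{F(\eps^2,\Phi)}=A(r)$.
\end{lemma}

\begin{proof}
Abbreviate $F=F(\eps^2,\Phi)$. By \eqref{taylor}, equation \eqref{tw} says that for all $s\in\frac\pi L\Z$
\[
(\eps s)^2\hat\Phi(s)=4\sin^2\Big(\frac{\eps s}2\Big)\Big(\hat\Phi(s)+\frac{\eps^2}{12}\hat F(s)\Big).
\]
For $s=0$ this always holds. For $s\ne0$, collect the terms with $\hat\Phi(s)$ and divide by $\eps^2(1-\sigma(\eps s))>0$. The result is $s^2\hat\Phi(s)=\omega(\eps s)\hat F(s)$, which says that the coefficient of $e^{is\xi}$ in $G(\eps,\Phi)$ vanishes. The zeroth coefficient is $\mean F$, and this equals $A(r)$ by \eqref{taylor}.
\end{proof}

\begin{lemma}[Regularity in $\eps$]\label{lem:reg}
The map $G$ is $C^1$. Moreover $\|G(\eps,\Phi)-G(0,\Phi)\|_{H^{-1}_{2L}}\le C\eps^2$ for $(\eps,\Phi)$ near $(0,\Phi_1)$.
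\end{lemma}

\begin{proof}
A multiplier with real even symbol $m(s)$ maps $E^1$ to $E^{-1}$ with norm at most $\sup_s|m(s)|/(1+s^2)$. With $M=\sup|\omega''|$ we have $|\partial_\eps^2\,\omega(\eps s)|\le Ms^2$. Let $\dot\Omega_\eps$ have the symbol $s\,\omega'(\eps s)$. Taylor's formula gives, in this operator norm,
\[
\|\Omega_{\eps+h}-\Omega_\eps-h\dot\Omega_\eps\|\le\tfrac12Mh^2,\qquad
\|\dot\Omega_{\eps+h}-\dot\Omega_\eps\|\le M|h|.
\]
Thus $\eps\mapsto\Omega_\eps$ is $C^1$, and $\|\Omega_\eps-I\|\le\frac12M\eps^2$ because $\dot\Omega_0=0$. Together with \eqref{FC1} this shows that $G$ is $C^1$. Since $F$ is locally Lipschitz, the estimate follows from
\[
G(\eps,\Phi)-G(0,\Phi)=(\Omega_\eps-I)F(\eps^2,\Phi)+F(\eps^2,\Phi)-F(0,\Phi).\qedhere
\]
\end{proof}

\section{The cnoidal wave and its linearization}\label{sec:kdv}

The linearization of \eqref{kdv} at $\Phi_1$ is
\[
\mathcal L=D_\Phi G(0,\Phi_1)=\partial^2+u,\qquad u=12b\Phi_1-1.
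\]
In terms of $u$, equation \eqref{kdv} reads $u''+\frac12u^2=\frac12$. For completeness we verify this classical fact from \eqref{cnoidal}. The defining equation $(\cn')^2=(1-\cn^2)(1-k^2+k^2\cn^2)$ shows that $v=k^2\cn^2$ satisfies $v'^2=4v(k^2-v)(1-k^2+v)$. Differentiating, we find that $p=v+(1-2k^2)/3$ satisfies $p''+6p^2=\frac23\kappa^2$. Since $4D^2\kappa=1$, we have $u(\xi)=12D^2p(D\xi)$ and $u''+\frac12u^2=8D^4\kappa^2=\frac12$.

One more differentiation gives
\begin{equation}\label{third}
u'''=-uu'.
\end{equation}
Elliptic functions play no further role.

\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
Let $u$ be a real, nonconstant, $2L$-periodic solution of \eqref{third}. Then every $2L$-periodic solution of $\psi''+u\psi=0$ is a multiple of $u'$.
\end{lemma}

\begin{proof}
Put $Y=uu'^2+8u''^2+3u^2u''$. Differentiating twice and using \eqref{third}, we get
\begin{align*}
Y'&=u'^3-8uu'u''-3u^3u',\\
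Y''&=-5u'^2u''-u^2u'^2-8uu''^2-3u^3u''.
\end{align*}
That is,
\begin{equation}\label{key}
Y''+uY=-5u'^2u''.
\end{equation}
By \eqref{third}, $u'$ solves the same linear equation as $\psi$, so the Wronskian $W=u'\psi'-u''\psi$ is constant. Integrating by parts over a period,
\[
W\int u'^2=\int\big(u'^3\psi'-u'^2u''\psi\big)=-4\int u'^2u''\psi
=\frac45\int(Y''+uY)\psi=\frac45\int Y(\psi''+u\psi)=0.
\]
As $u'\not\equiv0$, it follows that $W=0$, and so $\psi$ is a multiple of $u'$.
\end{proof}

\begin{remark}\label{rem:credit}
To find $Y$, give $u$ weight two and $\partial$ weight one. Then $u'^2u''$ has weight ten, and one tries combinations of monomials of weight eight. Testing a kernel element against explicit elements of the range is a familiar device. It is used in \cite{FL,HJ} together with a count of sign changes, which \eqref{key} makes unnecessary here. The identity is also related to the classical Picard--Fuchs equation of the cubic oscillator, which expresses the derivative of the period as a multiple of the action $\int u'^2$. See \cite{CS} for the Picard--Fuchs approach to period functions.
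\end{remark}

\section{Continuation from KdV to the lattice}\label{sec:proof}

\subsection{Inverting the linearization}

The operator $\partial^2-1:E^1\to E^{-1}$ is an isomorphism. Multiplication by $u+1$ is bounded on $E^1$, and hence compact from $E^1$ to $E^{-1}$. By the Fredholm alternative, their sum $\mathcal L$ is an isomorphism if it is injective. An element of its kernel is a classical periodic solution of $\psi''+u\psi=0$. It is even, and by Lemma~\ref{lem:nondeg} it is a multiple of the odd function $u'$, so it vanishes. Thus $\mathcal L:E^1\to E^{-1}$ has a bounded inverse.

\subsection{Proof of Theorem~\ref{main}}

Regard $a\in\R$ as a constant function. The map $(\eps,a,\Phi)\mapsto G(\eps,\Phi)-a$ is $C^1$ and vanishes at $(0,0,\Phi_1)$, where its $\Phi$-derivative is the isomorphism $\mathcal L$. The implicit function theorem \cite[Theorem~4.B]{Ze} gives $\rho,\delta_1>0$ and a $C^1$ map $\Psi:(-\rho,\rho)^2\to E^1$ with $\Psi(0,0)=\Phi_1$ such that, for $|\eps|,|a|<\rho$ and $\|\Phi-\Phi_1\|<\delta_1$,
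\begin{equation}\label{ift}
G(\eps,\Phi)=a\iff\Phi=\Psi(\eps,a).
\end{equation}
Here and below, $\|\cdot\|$ is the norm of $H^1_{2L}$. Put $\Psi_\eps=\Psi(\eps,0)$ and $r_c=\eps^2\Psi_\eps(\eps\,\cdot)$.

\medskip\noindent
\emph{Parts (a) and (d).} By \eqref{kdv}, $\mean{F(0,\Phi_1)}=0$. Choose a positive $\delta_0\le\min(\rho,\delta_1)$ such that $|\mean{F(\eps^2,\Phi)}|<\rho$ whenever $|\eps|<\delta_0$ and $\|\Phi-\Phi_1\|<\delta_0$. Given $\delta\in(0,\delta_0]$, choose $\eps_0\in(0,\delta_0]$ such that $\|\Psi(\eps,a)-\Phi_1\|<\delta$ for $|\eps|,|a|<\eps_0$.

Let $0<\eps<\eps_0$. By Lemma~\ref{lem:exact} and \eqref{ift}, any solution $r\in U_{\eps,\delta}$ has the rescaled profile $\Psi(\eps,A(r))$, so it is determined by $A(r)$. Conversely, for $|a|<\eps_0$ the profile $\Psi(\eps,a)$ gives a solution in $U_{\eps,\delta}$ with $A(r)=a$. This proves (d), and (a) is the case $a=0$.

\medskip\noindent
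\emph{Part (b).} As $\eps\to0$ we have $\Psi_\eps\to\Phi_1$. Since $G(0,\Phi_1)=G(\eps,\Psi_\eps)=0$, Lemma~\ref{lem:reg} gives, in $E^{-1}$,
\[
\mathcal L(\Psi_\eps-\Phi_1)+o(\|\Psi_\eps-\Phi_1\|)=G(0,\Psi_\eps)=G(0,\Psi_\eps)-G(\eps,\Psi_\eps)=O(\eps^2).
\]
Apply $\mathcal L^{-1}$ and absorb the $o$-term, decreasing $\eps_0$ if necessary.

\medskip\noindent
\emph{Part (c).} The first assertion holds because $\Psi$ is $C^1$ and $\eps=\sqrt{12(c^2/c_s^2-1)}$ is smooth for $c>c_s$.

For the second, the operators $\Omega_\eps$ are uniformly bounded on $E^0$, and strongly continuous in $\eps$ by dominated convergence. Hence $\Psi_\eps''=-\Omega_\eps F(\eps^2,\Psi_\eps)$ is continuous in $\eps$ with values in $E^0$, and $\Psi_\eps'$ is continuous with values in $H^1_{2L}$. In particular $(\eps,\xi)\mapsto\Psi_\eps(\xi)$ is $C^1$, and
\[
\partial_\eps\big[\Psi_\eps(\eps x)\big]=(\partial_\eps\Psi_\eps)(\eps x)+x\,\Psi_\eps'(\eps x).
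\]
The dilation $(\eps,\phi)\mapsto\phi(\eps\,\cdot)$ is continuous from $(0,\infty)\times H^1_{2L}$ to $H^1(J)$. So the right-hand side is continuous in $\eps>0$ with values in $H^1(J)$. Integrating it in $\eps$ shows that $\eps\mapsto\Psi_\eps(\eps\,\cdot)$, and therefore $c\mapsto r_c$, is $C^1$ into $H^1(J)$. \qed

\end{document}
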